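\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\sq}{\square}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Elementary coercivity for non-cutoff Boltzmann operators]
{An elementary proof of the coercivity estimates for linearized Boltzmann
collision operators without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mouhot and Strain that
the linearized Boltzmann operator without angular cutoff is coercive with the
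weight $\jv^{\gamma+\alpha}$. The constant is constructive at this endpoint
weight. One argument covers all dimensions and both hard and soft potentials.
It needs no earlier spectral gap or coercivity estimate, no bound on the kernel
of the gain term, and no compactness. The ingredients are Parseval's identity
for a Maxwellian of low temperature and two uses of the triangle inequality.
We also recover the constructive coercivity of the linearized Landau operator
in Guo's norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mouhot and Strain \cite{MS} proved that grazing collisions improve the weight
in the coercivity estimate for the linearized Boltzmann operator. Our purpose
is to derive their result directly from the formula for the Dirichlet form.
We begin with the notation.

\subsection{The Boltzmann equation}

Let $N\ge2$. In the Boltzmann equation
$\partial_tf+v\cdot\nabla_xf=Q_\cB(f,f)$, collisions are modelled by
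\[
Q_\cB(f,f)=\int_{\R^N\times\Sp^{N-1}}(f'f'_*-ff_*)\,
B(|v-v_*|,\cos\theta)\,dv_*\,d\sigma .
\]
Here $f,f_*,f',f'_*$ are the values of $f$ at $v,v_*,v',v'_*$, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=v+v_*-v',\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
Time and position play no further role. We assume that $B\ge0$ and that
\begin{equation}\label{hyp}
B(|v-v_*|,\cos\theta)\ge K\,|v-v_*|^\gamma\,(\sin\theta/2)^{-(N-1)-\alpha}
\qquad\text{for }0<\theta\le\theta_0,
\end{equation}
where $K>0$, $\theta_0\in(0,\pi]$, $\gamma>-N$ and $\alpha\in[0,2)$.
This is the form in which the hypotheses of \cite{MS} are used there (see the
end of Section~3 and the start of Section~4 of that paper). For $N=3$, the
potential $r^{-(s-1)}$ gives $\gamma=(s-5)/(s-1)$ and $\alpha=2/(s-1)$.

\subsection{Linearized Boltzmann collision operator}

Let $\mu=(2\pi)^{-N/2}e^{-|v|^2/2}$ and $\jv=(1+|v|^2)^{1/2}$. Throughout the
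paper, the functions $g\in L^2(\R^N)$ and $h\in L^2(\mu)$ are related by
$g=\mu^{1/2}h$. The linearized operator
$L_\cB g=-\mu^{-1/2}[Q_\cB(\mu,\mu h)+Q_\cB(\mu h,\mu)]$ has the classical
Dirichlet form
\begin{equation}\label{DB}
D_\cB(g)=\frac14\iiint(h+h_*-h'-h'_*)^2\,B\,\mu\mu_*\,dv\,dv_*\,d\sigma .
\end{equation}
This formula defines $D_\cB(g)\in[0,+\infty]$ for every $g\in L^2$. We write
\[
\cI=\mathrm{Span}\{1,v_1,\dots,v_N,|v|^2\}
\]
for the collision invariants, and $\bP$ for the orthogonal projection of $L^2$
onto $\mu^{1/2}\cI$.

\subsection{Linearized Landau collision operator}

For $a,b\in\R^N$ put $a\wedge b=(a_ib_j-a_jb_i)_{i<j}$, so that
$|a\wedge b|^2=|a|^2|b|^2-(a\cdot b)^2$. The Landau operator with matrix
$|z|^\gamma(|z|^2\,\mathrm{Id}-z\otimes z)$, linearized in the same way, has
the Dirichlet form
\begin{equation}\label{DL}
D_\cL(g)=\frac12\iint|v-v_*|^\gamma\,|Y|^2\,\mu\mu_*\,dv\,dv_*,
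\quad Y=(v-v_*)\wedge\big(\nabla h(v)-\nabla h(v_*)\big).
\end{equation}
The associated norm of Guo \cite{Guo} is
\[
\|g\|_\sigma^2=\int\jv^\gamma
\Big(|\nabla g|^2+|v\wedge\nabla g|^2+\jv^2g^2\Big)\,dv .
\]
It gives the weight $\jv^\gamma$ to the radial part of $\nabla g$ and the
weight $\jv^{\gamma+2}$ to the tangential part, exactly as in \cite{MS}.

\subsection{Previous results and motivations}

The constructive theory was built in layers. Wang Chang and Uhlenbeck
\cite{WCU} diagonalized the operator for Maxwell molecules (see also
\cite{Bob}). Baranger and Mouhot \cite{BM} reduced hard potentials to that case
by inserting intermediate collisions. Mouhot \cite{M} then obtained coercivity
with the weight $\jv^\gamma$. For soft potentials he decomposed the Dirichlet
form according to the relative speed and estimated the kernel of the gain term.

Starting from \cite{M}, and with finer bounds on that kernel, Mouhot and Strain
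\cite{MS} reached the weight $\jv^{\gamma+\alpha-\varepsilon}$ constructively,
and the weight $\jv^{\gamma+\alpha}$ by Weyl's theorem. This sharpened the work
of Pao \cite{Pao}. For $0<\alpha<2$, Gressman and Strain \cite{GS} and
Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} later identified the full
anisotropic coercivity norm, and their arguments give the endpoint weight
constructively. Both prove coercivity up to a lower order term and remove that
term by \cite{M}. Estimates uniform in the grazing limit are in \cite{DHYZ}.

The shortest route known to us is thus the gain of weight in \cite{AMUXY},
together with a bound on the remainder and the chain \cite{WCU,BM,M}. The proof
below replaces this entire route, including the chain.

\subsection{Main theorems}

\begin{theorem}\label{thB}
Assume \eqref{hyp}. There is a constant $C>0$, computable from
$N,\gamma,\alpha,K,\theta_0$, such that for all $g\in L^2(\R^N)$
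\[
D_\cB(g)\ge C\,\big\|(g-\bP g)\,\jv^{(\gamma+\alpha)/2}\big\|_{L^2}^2 .
\]
\end{theorem}

Since $\jv\ge1$, this contains both assertions of \cite[Theorem~1.1]{MS}, with
a single constructive constant valid for all $\varepsilon\ge0$. The next
statement is \cite[Theorem~1.2]{MS}.

\begin{theorem}\label{thL}
Let $\gamma\ge-N$. There is a constant $C>0$, computable from $N$ and $\gamma$,
such that for all $g\in L^2(\R^N)\cap H^1_{\mathrm{loc}}(\R^N)$
\[
D_\cL(g)\ge C\,\|g-\bP g\|_\sigma^2 .
\]
\end{theorem}

\subsection{Consequences on the spectrum}

The theorems give a constructive spectral gap when $\gamma+\alpha\ge0$ in the
Boltzmann case (that is, $s\ge3$ for inverse power laws), and when
$\gamma\ge-2$ in the Landau case. The necessity of the first condition was
conjectured in \cite{MS}. It was proved in \cite{GS} for $0<\alpha<2$, under
two-sided bounds on $B$. We do not address that converse here, nor the
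fractional derivative in the norms of \cite{GS,AMUXY}.

\subsection{Methods of the proof and plan of the paper}

Section~\ref{sec:loc} shows that $D_\cB$ controls the distance from $h$ to
$\cI$ in $L^2(e^{-\beta|v|^2})$ for some large $\beta$. Because $\beta$ is
free, the comparison with Maxwell molecules may lose any Gaussian factor. A
single intermediate collision then disposes of the angular restriction and of
the factor $|v-v_*|^\gamma$, whatever the sign of $\gamma$. The idea of an
intermediate collision, in the same coordinates, is due to Baranger and Mouhot
\cite{BM}. They move the component of the velocity along $\omega$ and keep the
temperature; we move the orthogonal component and lower the temperature. The
Maxwellian inequality that we need, Lemma~\ref{lem:gauss}, is a case of the
spectral gap of \cite{WCU}. We prove it with Grad's Hermite tensors
\cite{Grad}, without diagonalizing anything.

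Section~\ref{sec:B} bounds the tail of $h$ by $D_\cB$ and by the norm of $h$ on
a ball. Such a weak local estimate therefore suffices for Theorem~\ref{thB}.
As in \cite[Section~4]{MS} and \cite{AMUXY}, the weight comes from collisions
with $|v-v'|$ of order one, and as in \cite{AMUXY} the gain reflects the
difference between the Maxwellian factors before and after collision. Here this
is reduced to comparing two translates of a function of one variable.

Section~\ref{sec:L} proves Theorem~\ref{thL} from the same local estimate. It
uses Desvillettes' device \cite{Des} of integrating $Y$ against test functions
of $v_*$, an integration by parts from \cite[Section~5]{MS}, and the reading of
$Y$ as a gradient on the collision sphere, which is central in \cite{GuSi}.

We write $A\lesssim A'$ if $A\le CA'$ with a constant that can be computed from
$N,\gamma,\alpha,K,\theta_0$.

\section{A local estimate on $D_\cB$}\label{sec:loc}

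For $\omega\in\Sp^{N-1}$, write $v=x\omega+y$ and $v_*=x_*\omega+y_*$, with
$x,x_*\in\R$ and $y,y_*\in\omega^\perp$. In the classical
$\omega$-representation, a collision exchanges $x$ and $x_*$:
\[
v'=x_*\omega+y,\qquad v'_*=x\omega+y_*,\qquad
\sin(\theta/2)=\frac{|x-x_*|}{|v-v_*|},
\]
and $d\sigma$ is replaced by $2^{N-2}\sin^{N-2}(\theta/2)\,d\omega$
(see \cite[Section~1.1]{MS}). The bracket in \eqref{DB} becomes
\[
\sq h(v,v_*)=h(x\omega+y)+h(x_*\omega+y_*)-h(x_*\omega+y)-h(x\omega+y_*),
\]
which vanishes if $h\in\cI$. Let $\kappa=\sin(\theta_0/2)\in(0,1]$. For $a\ge0$
define
\begin{gather*}
m_a(v,v_*)=\mathbf 1_{\{|x-x_*|\le\kappa|v-v_*|\}}\,
\frac{|v-v_*|^{\gamma+a}}{|x-x_*|^a}\,\mu\mu_*,\\
\cE_a(h)=\int_{\Sp^{N-1}}\iint m_a\,(\sq h)^2\,dv\,dv_*\,d\omega ,
\end{gather*}
where the dependence of $\sq$ and $m_a$ on $\omega$ is left implicit. Then
\eqref{hyp} gives
\begin{equation}\label{comp}
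\cE_0(h)\le\cE_{1+\alpha}(h)\lesssim D_\cB(g).
\end{equation}

\begin{proposition}\label{prop:loc}
Let $\gamma\in\R$ and $\beta=19/\kappa^2$. For each $h\in L^2(\mu)$ there is
$q\in\cI$ such that
\[
\int(h-q)^2\,e^{-\beta|v|^2}\,dv\lesssim\cE_0(h).
\]
\end{proposition}

We first treat the case where the collision kernel is constant in the
$\omega$-representation.

\begin{lemma}\label{lem:gauss}
Let $M$ be a centered Maxwellian of mass one and any temperature, and let
$h\in L^2(M)$. If $q$ is the orthogonal projection of $h$ onto $\cI$ in
$L^2(M)$, then
\[
\int(h-q)^2M\,dv\le\frac{3(N+2)}{|\Sp^{N-1}|}
\int_{\Sp^{N-1}}\iint(\sq h)^2\,MM_*\,dv\,dv_*\,d\omega .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
After a dilation and the subtraction of $q$, we may assume $M=\mu$ and $q=0$.
The Hermite coefficients of $h$ form the symmetric tensors
\[
T^n_{i_1\dots i_n}=\frac{(-1)^n}{\sqrt{n!}}
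\int h\,\partial_{i_1}\cdots\partial_{i_n}\mu\,dv .
\]
Parseval's identity reads $\int h^2\mu=\sum_n|T^n|^2$, where $|T|^2$ is the sum
of the squares of all the entries of $T$. Since $q=0$, we have $T^0=0$, $T^1=0$
and $\tr T^2=0$. For $n\ge2$ and $I=(i_3,\dots,i_n)$, let $S_I$ be the
symmetric matrix $(T^n_{jkI})_{j,k}$.

Fix $\omega$ and $v_*$, and use an orthonormal basis with $e_1=\omega$. As a
function of $v$, the difference $\sq h-h$ is the sum of a function of $x$ and a
function of $y$, both in $L^2(\mu)$ for almost every $v_*$. Neither contributes
to a coefficient with indices $(1,j,I)$, $j\ne1$, as one sees by integrating
first in $v_j$ or in $v_1$. Parseval's identity for $\sq h$ therefore gives
\[
\int(\sq h)^2\mu\,dv\ge\sum_{n\ge2}\sum_I\sum_{j\ne1}(T^n_{1jI})^2
=\sum_{n\ge2}\sum_I\Big(|S_I\omega|^2-(S_I\omega\cdot\omega)^2\Big).
\]
The last expression depends neither on $v_*$ nor on the orthonormal basis, so
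we may now fix the basis and average in $\omega$. For a symmetric matrix $S$,
the spherical means of $|S\omega|^2$ and $(S\omega\cdot\omega)^2$ are $|S|^2/N$
and $(2|S|^2+(\tr S)^2)/(N(N+2))$. Hence
\begin{equation}\label{avg}
\frac1{|\Sp^{N-1}|}\iiint(\sq h)^2\mu\mu_*\,dv\,dv_*\,d\omega
\ge\frac1{N+2}\sum_{n\ge2}\Big(|T^n|^2-\frac1N\sum_I(\tr S_I)^2\Big).
\end{equation}
For $n=2$ the trace is zero. For $n\ge3$, write $I=(k,I')$. By the
Cauchy--Schwarz inequality,
\[
\Big(\sum_jT^n_{jjkI'}\Big)^2\le\Big(1+\frac{N-1}3\Big)
\Big((T^n_{kkkI'})^2+3\sum_{j\ne k}(T^n_{jjkI'})^2\Big).
\]
For $j\ne k$, the triple $(j,j,k)$ has three distinct rearrangements. Summing
over $k$ and $I'$, we obtain the standard trace bound
$\sum_I(\tr S_I)^2\le\frac{N+2}3|T^n|^2$. Since $\frac{N+2}{3N}\le\frac23$,
each bracket in \eqref{avg} is at least $|T^n|^2/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
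Fix $\omega,v,v_*$. For every $z\in\omega^\perp$,
\begin{equation}\label{chain}
\sq h(v,v_*)=\sq h(v,\,x_*\omega+z)+\sq h(x\omega+z,\,v_*).
\end{equation}
Put $\rho=1+|v|+|v_*|$ and take $z$ in the shell
$2\rho/\kappa\le|z|\le3\rho/\kappa$, whose measure in $\omega^\perp$ is
$\gtrsim1$. For both pairs of velocities on the right of \eqref{chain}, the
relative speed lies between $\rho/\kappa$ and $4\rho/\kappa$, and the sum of
the squared speeds is at most $10\rho^2/\kappa^2$. Since $|x-x_*|\le\rho$, the
indicator in $m_0$ equals one at both pairs, and there
\[
m_0\gtrsim\rho^\gamma e^{-5\rho^2/\kappa^2}\gtrsim e^{-6\rho^2/\kappa^2}
\gtrsim e^{-18(|v|^2+|v_*|^2)/\kappa^2}.
\]
Square \eqref{chain} and average over the shell. With $G=m_0(\sq h)^2$, this
yields
\begin{multline*}
\big(\sq h(v,v_*)\big)^2e^{-\beta(|v|^2+|v_*|^2)}\\
\lesssim e^{-|v|^2-|v_*|^2}\int_{\omega^\perp}
\big[G(v,\,x_*\omega+z)+G(x\omega+z,\,v_*)\big]\,dz .
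\end{multline*}
Now integrate in $v,v_*,\omega$. The first term in the bracket does not depend
on $y_*$, and the second does not depend on $y$. The Gaussian factor makes the
integral in the missing variable finite, and what remains is bounded by
$\cE_0(h)$. Thus
\[
\iiint(\sq h)^2e^{-\beta(|v|^2+|v_*|^2)}\,dv\,dv_*\,d\omega\lesssim\cE_0(h).
\]
Lemma~\ref{lem:gauss}, with $M$ proportional to $e^{-\beta|v|^2}$, ends the
proof.
\end{proof}

\section{Proof of Theorem~\ref{thB}}\label{sec:B}

It remains to control large velocities.

\begin{proposition}\label{prop:tail}
There is an explicit $R$ such that for all $h\in L^2(\mu)$
\[
\int h^2\,\jv^{\gamma+\alpha}\mu\,dv
\lesssim\cE_{1+\alpha}(h)+\int_{|v|\le R}h^2\,dv .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Set $p=(\gamma+\alpha+N-2)/2$, $W(s)=s^pe^{-s/2}$ and
$H(s)=\int_{\Sp^{N-1}}h(\sqrt s\,\sigma)^2\,d\sigma$. For $0<a\le b<\infty$,
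\[
J(a,b):=\int_a^bH(s)W(s)\,ds
=2\int_{a\le|v|^2\le b}h^2\,|v|^{\gamma+\alpha}e^{-|v|^2/2}\,dv<\infty .
\]
Let $s_0=\max\{(1+4/\kappa)^2,\,32|p|\}$ and $s_1\ge s_0+15$, and define
\[
F(x)=\frac2{|\Sp^{N-2}|}\int_{\Sp^{N-1}}
\int_{\substack{y\in\omega^\perp\\ s_0\le|y|^2\le s_1}}
h(x\omega+y)^2\,|y|^{\gamma+\alpha+1}e^{-|y|^2/2}\,dy\,d\omega .
\]
Write $y=\sqrt s\,\eta$ with $|\eta|=1$. As $(\omega,\eta)$ runs over the
orthonormal pairs, the distribution of $x\omega+\sqrt s\,\eta$ is invariant
under orthogonal maps. It is therefore uniform on the sphere of radius
$\sqrt{s+x^2}$, and
\[
F(x)=\int_{s_0}^{s_1}H(s+x^2)\,W(s)\,ds .
\]
We have $W(s)=e^{x^2/2}(1+x^2/s)^{-p}\,W(s+x^2)$, and
$(1+x^2/s)^{-p}\in[\frac12,2]$ for $|x|\le4$ and $s\ge s_0$. Since
$\frac12e^{9/2}>40$ and $2e^{1/2}<4$, it follows that
\begin{equation}\label{shift}
\begin{aligned}
F(x)&\ge40\,J(s_0+16,s_1+1)&&\text{for }x\in[3,4],\\
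F(x_*)&\le4\,J(s_0,s_1+1)&&\text{for }x_*\in[0,1].
\end{aligned}
\end{equation}

On the other hand, the definition of $\sq h$ gives
\begin{equation}\label{four}
h(x\omega+y)^2\le4\Big[h(x_*\omega+y)^2+h(x\omega+y_*)^2
+h(x_*\omega+y_*)^2+(\sq h)^2\Big].
\end{equation}
We use this for
\[
x\in[3,4],\qquad x_*\in[0,1],\qquad s_0\le|y|^2\le s_1,\qquad|y_*|\le1 .
\]
In this region $2\le|x-x_*|\le4$ and $4/\kappa\le|y|-1\le|v-v_*|\le|y|+5$, so
\[
m_{1+\alpha}\gtrsim|y|^{\gamma+\alpha+1}e^{-|y|^2/2}.
\]
Moreover $x\omega+y_*$ and $x_*\omega+y_*$ lie in the ball of radius $5$.
Multiply \eqref{four} by $|y|^{\gamma+\alpha+1}e^{-|y|^2/2}$, integrate in
$x,x_*,y,\omega$, and average in $y_*$. With a computable $C$ independent of
$s_1$, we get
\[
\int_3^4F(x)\,dx\le4\int_0^1F(x_*)\,dx
+C\int_{|v|\le5}h^2\,dv+C\,\cE_{1+\alpha}(h).
\]
Inserting \eqref{shift} and subtracting the finite quantity
$16\,J(s_0+16,s_1+1)$ leaves
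\[
24\,J(s_0+16,s_1+1)\le16\,J(s_0,s_0+16)
+C\int_{|v|\le5}h^2\,dv+C\,\cE_{1+\alpha}(h).
\]
Letting $s_1\to\infty$ proves the proposition with $R=\sqrt{s_0+16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
We may assume $D_\cB(g)<\infty$. Take $q$ from Proposition~\ref{prop:loc}, and
put $f=(h-q)\mu^{1/2}$ and $\ell=(\gamma+\alpha)/2$. Since $\sq q=0$,
Proposition~\ref{prop:tail} for $h-q$, together with \eqref{comp}, gives
\[
\|f\jv^\ell\|_{L^2}^2\lesssim\cE_{1+\alpha}(h)
+e^{\beta R^2}\int(h-q)^2e^{-\beta|v|^2}\,dv\lesssim D_\cB(g).
\]
Let $(\psi_j)$ be an orthonormal basis of $\mu^{1/2}\cI$. Then
\begin{equation}\label{proj}
\|(\bP f)\jv^\ell\|_{L^2}\le\sum_j\|\psi_j\jv^\ell\|_{L^2}\,
\|\psi_j\jv^{-\ell}\|_{L^2}\,\|f\jv^\ell\|_{L^2}
\lesssim\|f\jv^\ell\|_{L^2}.
\end{equation}
As $g-\bP g=f-\bP f$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thL}}\label{sec:L}

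In this section $\kappa=1$, and constants depend only on $N$ and $\gamma$. The
following proposition takes the place of \eqref{comp} and
Proposition~\ref{prop:tail}.

\begin{proposition}\label{prop:L}
Let $R^2=4(N+|\gamma|)+1$. For all $g\in L^2\cap H^1_{\mathrm{loc}}$,
\[
\cE_0(h)\lesssim D_\cL(g)\qquad\text{and}\qquad
\|g\|_\sigma^2\lesssim D_\cL(g)+\int_{|v|\le R}h^2\,dv .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Write $v=V+rk$ and $v_*=V-rk$, with $r>0$ and $k\in\Sp^{N-1}$. For almost every
$(V,r)$, the function $\Phi(k)=h(v)+h(v_*)$ belongs to $H^1(\Sp^{N-1})$, and
\[
|\nabla_k\Phi|=\tfrac12|Y|,\qquad
\sq h=\Phi(k)-\Phi\big(k-2(k\cdot\omega)\omega\big).
\]
Let $\bar\Phi$ be the mean of $\Phi$. Reflections preserve $dk$, so the
Poincar\'e inequality on the sphere gives, for each $\omega$,
\[
\int(\sq h)^2\,dk\le4\int(\Phi-\bar\Phi)^2\,dk
\le\frac4{N-1}\int|\nabla_k\Phi|^2\,dk=\frac1{N-1}\int|Y|^2\,dk .
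\]
The weight $|v-v_*|^\gamma\mu\mu_*$ depends only on $(V,r)$. Integrating in
$V,r,\omega$ proves the first inequality.

For the second, fix a smooth radial probability density $\chi$ supported in the
unit ball, and let $\tau=\int w_1^2\chi(w)\,dw>0$. Given $v$, choose
$u\in\{2e_1,-2e_1\}$ with $u\cdot v\le0$, and set
\[
\phi_0(v_*)=\chi(v_*-u),\qquad
\phi_i(v_*)=(v_*-u)_i\,\chi(v_*-u)\quad(1\le i\le N).
\]
On the supports of these functions, $\jv/2\le|v-v_*|\le4\jv$ and
$\mu_*\gtrsim1$. Hence
\[
\Big|\int Y\phi_i\,dv_*\Big|^2\lesssim
\jv^{-\gamma}\int|v-v_*|^\gamma|Y|^2\mu_*\,dv_*\qquad(0\le i\le N).
\]
In $\int Y\phi_i\,dv_*$, the part containing $\nabla h(v)$ equals
$(v-u)\wedge\nabla h(v)$ if $i=0$, and $-\tau e_i\wedge\nabla h(v)$ if $i\ge1$.
After an integration by parts, the part containing $\nabla h(v_*)$ has modulus
$\lesssim\jv\,\|h\|_{L^2(|v_*|\le3)}$. Since
$\sum_i|e_i\wedge\xi|^2=(N-1)|\xi|^2$, we have bounded both $\nabla h(v)$ and
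$v\wedge\nabla h(v)$. Integrating the squares against $\jv^\gamma\mu$ gives
\begin{equation}\label{grad}
A:=\int\jv^\gamma\big(|\nabla h|^2+|v\wedge\nabla h|^2\big)\mu\,dv
\lesssim D_\cL(g)+\int_{|v|\le3}h^2\,dv .
\end{equation}
Next, $\mu^{1/2}\nabla h=\nabla g+vg/2$, so that
\[
\big(|\nabla h|^2+|v\wedge\nabla h|^2\big)\mu
=|\nabla g|^2+|v\wedge\nabla g|^2+\tfrac14|v|^2g^2
+\tfrac12v\cdot\nabla(g^2).
\]
Multiply by $\jv^\gamma$ and integrate the last term by parts on a ball
$|v|\le r$. The boundary term is nonnegative, and
$\nabla\cdot(v\jv^\gamma)\le(N+|\gamma|)\jv^\gamma$. Therefore
\[
\int_{|v|\le r}\jv^\gamma\Big[|\nabla g|^2+|v\wedge\nabla g|^2
+\Big(\frac{|v|^2}4-\frac{N+|\gamma|}2\Big)g^2\Big]\,dv\le A .
\]
The coefficient of $g^2$ in the bracket is at least $\jv^2/8$ for $|v|\ge R$,
and $R\ge3$. Letting $r\to\infty$ and using \eqref{grad}, we obtain the second
inequality.
\end{proof}

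\begin{proof}[Proof of Theorem~\ref{thL}]
Assume $D_\cL(g)<\infty$. Take $q$ from Proposition~\ref{prop:loc} and put
$f=(h-q)\mu^{1/2}$. Subtracting $q$ does not change $Y$, so
Propositions~\ref{prop:L} and~\ref{prop:loc} give
\[
\|f\|_\sigma^2\lesssim D_\cL(g)+\int_{|v|\le R}(h-q)^2\,dv
\lesssim D_\cL(g)+\cE_0(h)\lesssim D_\cL(g).
\]
As in \eqref{proj},
$\|\bP f\|_\sigma\lesssim\|f\jv^{(\gamma+2)/2}\|_{L^2}\le\|f\|_\sigma$. The
identity $g-\bP g=f-\bP f$ completes the proof.
\end{proof}

\end{document}
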